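\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{microtype,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\TR}{TR_6}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.3em,itemsep=2pt,topsep=4pt}

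\begin{document}
\title[The limit subvariety of the max-plus variety]{A short proof that the max-plus variety has a unique limit subvariety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Shao and Yue, which describes the hereditarily finitely based subvarieties of a variety containing the max-plus algebra and shows that the max-plus variety has exactly one limit subvariety. Their normal form for terms is replaced by a folding of a graph, which turns any evaluation refuting an inequality into one with at most three values. The same argument lowers the number of variables needed in the equational bases from ten to four, and four is best possible.
\end{abstract}
\maketitle

\section{Introduction}
By an \emph{ai-semiring} (additively idempotent semiring) we mean an algebra $(S,+,\cdot)$ in which addition is a semilattice operation, multiplication is associative, and both distributive laws hold. There are no constants in the signature, and multiplication is commutative throughout this paper. The notation $\bu\preceq\bv$ stands for the identity $\bu+\bv\approx\bv$.

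A variety with a finite basis of identities is called \emph{finitely based}. When all its subvarieties have such bases, it is called \emph{hereditarily finitely based}. The minimal nonfinitely based varieties are known as \emph{limit varieties}. The variety generated by $S$ is denoted by $\V(S)$, and we refer to~\cite{BS} for general facts of universal algebra.

The \emph{max-plus variety} $\cM$ is generated by $\bN=(\mathbb N_0,\max,+)$. The absence of a finite basis for $\bN$ goes back to Aceto, \'Esik and Ing\'olfsd\'ottir~\cite{AEI}, and Ren, Jackson, Zhao and Lei~\cite{RJZL} deduced that $\cM$ contains a limit variety. Shao, Ren and Gao~\cite{SRG} found an explicit one, generated by a six-element semiring $\TR$. Shao and Yue~\cite{SY} then proved that there is no other. They worked in the variety $\cA$ of all commutative ai-semirings satisfying
\begin{align}
 x&\preceq xy,\tag{A}\label{A}\\
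 xy&\preceq x^2+y^2,\tag{B}\label{B}
\end{align}
which contains $\bN$, and in its subvariety $\cK$ given by
\begin{equation}
 x_1x_4\preceq x_1x_2+x_2x_3+x_3x_4.\tag{P}\label{P}
\end{equation}
Our purpose is a simpler proof of their main result~\cite[Theorem~1.1]{SY}. We obtain it in the following form, with four variables in place of their ten.

\begin{theorem}\label{main}
For a subvariety $\cV$ of $\cA$, these three statements are equivalent:
\begin{enumerate}
\item $\TR\notin\cV$;
\item \eqref{P} holds in $\cV$;
\item $\cV$ is hereditarily finitely based.
\end{enumerate}
The variety $\cK$ has finitely many subvarieties, and each of them has a finite basis in at most four variables. Each of $\cA$ and $\cM$ has exactly one limit subvariety, namely $\V(\TR)$.
\end{theorem}

The proof in~\cite{SY} derives a series of identities of $\cK$, builds a normal form for terms, and reduces the number of variables by a pair of substitutions. We leave the terms as they are and change the evaluation instead. An element $c$ of a semiring in $\cK$ determines the graph in which $s$ and $t$ are adjacent when $st\leq c$. Folding this graph onto three vertices shows that an inequality which fails at all fails under an evaluation with three values. For the implication (i)$\Rightarrow$(ii), we exhibit $\TR$ directly as a quotient of a free algebra. This replaces the case analysis of~\cite[Theorem~3.1]{SY}, and it also shows that $\TR\in\cM$.

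Several ingredients come from earlier work. Graphs formed by products of two variables are a standard tool in this subject; see~\cite{LRY,SRG}. The shape of the components of our graph corresponds to the decomposition of quadratic terms in~\cite[Lemma~4.4]{SY}, and parts of that decomposition are collapsed in~\cite[Lemma~4.7]{SY}. The parity substitution in Section~\ref{exclusion}, the derivation of $x^4\approx x^3$, and the final deduction of uniqueness also follow~\cite{SY}. Recognizing an element by its multiples that lie in a fixed order ideal is the idea behind Pol\'ak's syntactic semiring~\cite{Pol}. That $\TR$ is nonfinitely based is a theorem of~\cite{SRG}, quoted in~\cite{SY}; we include a proof, so that only the basic facts of equational logic are assumed.

Section~\ref{prelim} fixes notation and describes $\TR$. Section~\ref{exclusion} treats the varieties in which \eqref{P} fails, and Section~\ref{hfb} those in which it holds. Section~\ref{unique} completes the proof and shows that the number four cannot be lowered.

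\section{Preliminaries}\label{prelim}
An ai-semiring is ordered by $s\leq t\Leftrightarrow s+t=t$. Sums are least upper bounds for this order, and multiplication is monotone. A \emph{word} is a nonempty commutative product of variables, and a \emph{term} is a nonempty finite sum of words, regarded as a set of words. Terms are printed in bold. An identity $\bu\approx\bv$ says that each word of either side lies below the other side. Hence every subvariety of $\cA$ is defined within $\cA$ by inequalities $\bq\preceq\bu$ in which $\bq$ is a word. By \eqref{A}, every factor of a product lies below that product.

We write the elements of $\TR$ as $a_1,a_2,a_3,a_4,\omega,\infty$; in~\cite[Table~3]{SRG} they are labelled $2,6,5,4,3,1$, respectively. The order, and with it the addition, is determined by the covering relations
\[
 a_3<a_1<\omega,\qquad a_2<a_4<\omega,\qquad \omega<\infty.
\]
The multiplication is commutative, with
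\[
 a_1a_2=a_2a_3=a_3a_4=\omega,
\]
and all remaining products equal $\infty$. Thus the pairs with product $\omega$ are the edges of the path $a_1,a_2,a_3,a_4$. Every product lies above its factors and every square is $\infty$, so $\TR\in\cA$. The four vertices of the path have distinct nonempty sets of neighbours. Consequently,
\begin{equation}\label{separate}
 \text{an element $s\in\TR$ is determined by which of $s,sa_1,sa_2,sa_3,sa_4$ are $\leq\omega$.}
\end{equation}

\section{Varieties without the path identity}\label{exclusion}
\begin{theorem}\label{exclude}
If \eqref{P} fails in a subvariety $\cV$ of $\cA$, then $\TR\in\cV$.
\end{theorem}
\begin{proof}
Put $\bp=x_1x_2+x_2x_3+x_3x_4$, and let $\eta$ be the evaluation $x_i\mapsto a_i$ in $\TR$. We claim that, for each term $\bt$ in $x_1,\ldots,x_4$,
\begin{equation}\label{below-p}
 \cV\models\bt\preceq\bp\quad\Longleftrightarrow\quad\eta(\bt)\leq\omega.
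\end{equation}
Either condition holds for a sum exactly when it holds for each summand, so let $\bt$ be a word. The words with $\eta(\bt)\leq\omega$ are the $x_i$ and the $x_ix_{i+1}$, and these lie below $\bp$ by \eqref{A}.

Suppose that $\cV\models\bt\preceq\bp$ for some other word $\bt$. As \eqref{P} fails, $\bt\neq x_1x_4$. Hence $\bt$ has a factor $x_ix_j$ with $i\equiv j\pmod 2$, possibly with $i=j$, and $\cV\models x_ix_j\preceq\bp$. Substitute $x$ for the two variables whose subscripts have the parity of $i$, and $y$ for the other two. The result is $x^2\preceq xy$. Together with \eqref{B}, it gives
\[
 x_1x_4\preceq x_1^2+x_4^2\preceq x_1x_2+x_3x_4\preceq\bp
\]
in $\cV$, a contradiction. This proves \eqref{below-p}.

Now let $\bs\approx\bt$ be an identity of $\cV$ in $x_1,\ldots,x_4$. Applying \eqref{below-p} to $\bs,\bt$ and to $\bs x_i,\bt x_i$, we obtain $\eta(\bs)=\eta(\bt)$ from \eqref{separate}. So $\eta$ induces a homomorphism from the $\cV$-free algebra of rank four to $\TR$. It is onto, since the $a_i$ generate $\TR$.
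\end{proof}

\section{Varieties with the path identity}\label{hfb}
Given $S\in\cK$ and $c\in S$, let $\Gamma$ be the graph on $S$ with adjacency relation
\[
 s\sim t\quad\Longleftrightarrow\quad st\leq c.
\]
Loops are allowed, and $L=\{s\in S:s\sim s\}$ is the set of vertices carrying one. By \eqref{A}, every vertex that has a neighbour, and in particular every vertex of $L$, lies below $c$.

\begin{lemma}\label{graph}
The graph $\Gamma$ has the following properties.
\begin{enumerate}
\item The set $L$ is empty or is a component, and any two of its vertices are adjacent.
\item Every other component is an isolated vertex or a complete bipartite graph.
\item If a product of three or more elements lies below $c$, then each of these elements belongs to $L$, and $L$ is closed under multiplication.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{P}, the ends of a walk of length three are adjacent. By induction, so are the ends of any walk of odd length.

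(i) Two vertices of $L$ are adjacent by \eqref{B}. If $s\in L$ and $t\sim s$, then the walk $t\sim s\sim s\sim t$ shows that $t\in L$.

(ii) A component without loops has no closed walk of odd length, so it is bipartite. Vertices on opposite sides are joined by a walk of odd length, so they are adjacent.

(iii) Take any three factors $r,s,t$ of the product. By \eqref{A}, we have $rst\leq c$ and $r\sim s\sim t\sim r$, whence $r,s,t\in L$. Let $g,h\in L$; we use (i) repeatedly. From $rs\sim t$ we get $rs\in L$. Hence $g\sim rs$, that is, $gr\sim s$, and so $gr\in L$. Hence $h\sim gr$, that is, $gh\sim r$, and so $gh\in L$.
\end{proof}

Call a map $f\colon S\to S$ a \emph{folding} if
\[
 s\sim t\ \Longrightarrow\ f(s)\sim f(t),\qquad\qquad s\leq c\ \Longrightarrow\ f(s)\leq c.
\]
A folding need not respect the operations. For an evaluation $\theta$ in $S$, let $\theta_f$ be the evaluation that assigns $f(\theta(x))$ to each variable $x$.

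\begin{lemma}\label{folding}
If $f$ is a folding and $\theta(\bu)\leq c$, then $\theta_f(\bu)\leq c$.
\end{lemma}
\begin{proof}
We may assume that $\bu$ is a word. For lengths one and two, the assertion is the definition of a folding. If $\bu$ is longer, then by Lemma~\ref{graph}(iii) its variables take values in $L$ under $\theta$, and $L$ is closed under multiplication. Since $f(L)\subseteq L$, we have $\theta_f(\bu)\in L$, and therefore $\theta_f(\bu)\leq c$.
\end{proof}

\begin{proposition}\label{three}
Let $\bq$ be a word and $\bu$ a term. If $\bq\preceq\bu$ fails in $S\in\cK$, then it fails under an evaluation that assigns at most three distinct elements of $S$ to the variables.
\end{proposition}
\begin{proof}
Let it fail under $\theta$, and form $\Gamma$ with $c=\theta(\bu)$. Thus $\theta(\bq)\nleq c$. By Lemma~\ref{folding}, it is enough to find a folding $f$ with at most three values such that $\theta_f(\bq)\nleq c$.

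\medskip\noindent\textbf{Case 1.} Every variable of $\bq$ has its value in $L$.
Let $e$ be the sum of these values. Expanding $e^2$ and using Lemma~\ref{graph}(i), we see that $e\in L$. The constant map $f$ with value $e$ is therefore a folding. By monotonicity $\theta_f(\bq)\geq\theta(\bq)$, so $\theta_f(\bq)\nleq c$.

\medskip\noindent\textbf{Case 2.} Some variable $x$ of $\bq$ has a value $a\notin L$.
If $\bq$ has length two, write $\bq=xy$ and put $a'=\theta(y)$; otherwise put $a'=a$. In both situations $a\nsim a'$. We look for a folding with at most three values such that
\begin{equation}\label{wanted}
 f(a)=a,\qquad a\nsim f(a').
\end{equation}
Any such $f$ gives $\theta_f(\bq)\nleq c$. Indeed, $\theta_f(\bq)=\theta(\bq)$ if $\bq$ has length one, and $\theta_f(\bq)=af(a')$ if it has length two. If $\bq$ is longer, then $\theta_f(\bq)\leq c$ would force $a\in L$ by Lemma~\ref{graph}(iii).

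Suppose first that $a$ has a neighbour $b$. Send all vertices of $L$, if there are any, to one vertex $e\in L$. The rest of $\Gamma$ is bipartite; in each of its components send one side to $a$ and the other to $b$. By Lemma~\ref{graph}(ii), the nonadjacent vertices $a,a'$ are not on opposite sides of one component. We can thus choose the sides so that $f(a)=a$ and, unless $a'\in L$, also $f(a')=a$. This map preserves adjacency and its values lie below $c$, so it is a folding. Neither $a$ nor a vertex of $L$ is adjacent to $a$, so \eqref{wanted} holds.

Suppose next that $a$ is isolated. Put $f(a)=a$; then \eqref{wanted} is automatic. If $L\neq\varnothing$, send all other vertices to one vertex of $L$. If $L=\varnothing$, then $\Gamma$ is bipartite; send all other vertices to the two ends of a fixed edge according to their sides, or to $c$ if there is no edge. Again $f$ is a folding with at most three values.
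\end{proof}

\begin{theorem}\label{finite-lattice}
There are only finitely many subvarieties of $\cK$, and each has a finite basis in at most four variables.
\end{theorem}
\begin{proof}
By Proposition~\ref{three}, an inequality $\bq\preceq\bu$ is equivalent within $\cK$ to the set of its instances obtained by replacing every variable with one of $x,y,z$. So each subvariety of $\cK$ is defined within $\cK$ by inequalities in $x,y,z$.

The instance of \eqref{P} at $(x^2,x,x,x^2)$ is $x^4\preceq x^3+x^2$, which by \eqref{A} yields $x^4\approx x^3$. We may therefore take all exponents in these inequalities to be at most three, and this leaves a finite set $\Delta$ of possible inequalities. Every subvariety of $\cK$ is thus defined by the commutative ai-semiring axioms, \eqref{A}, \eqref{B}, \eqref{P} and a subset of $\Delta$.
\end{proof}

\section{Uniqueness of the limit subvariety}\label{unique}
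It remains to recall why $\TR$ has no finite basis. The result is~\cite[Proposition~3.6]{SRG}, and the proof below is a condensed form of the odd cycle argument in~\cite[Section~3]{SRG}.

\begin{proposition}[Shao, Ren and Gao]\label{nfb}
The variety $\V(\TR)$ is nonfinitely based.
\end{proposition}
\begin{proof}
Call a term $\bu$ \emph{bipartite} if its words have length at most two and its variables can be given two colours so that each word of length two contains both. We first show that
\begin{equation}\label{rigid}
 \text{if $\bu$ is bipartite and $\TR\models\bq\preceq\bu$, then the word $\bq$ is a factor of a word of $\bu$.}
\end{equation}
Evaluate the two colours as $a_2,a_3$, and the variables outside $\bu$ as $\infty$. Then $\bu$, and hence $\bq$, has a value $\leq\omega$. So either $\bq$ is a variable of $\bu$, or $\bq=xy$ with $x\mapsto a_2$ and $y\mapsto a_3$. If $xy$ were not a word of $\bu$, changing the values of $x,y$ to $a_4,a_1$ would keep $\bu$ below $\omega$ and give $\bq$ the value $\infty$. This proves \eqref{rigid}.

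For odd $n\geq3$, put $\bc_n=x_1x_2+x_2x_3+\cdots+x_nx_1$, and let $z$ be a new variable. A path has no closed walk of odd length, so $\bc_n$ always takes the value $\infty$ in $\TR$. Hence $\TR\models\bc_n\approx\bc_n+z$. Call a term \emph{small} if each of its words is a factor of a word of $\bc_n$. Then $\bc_n$ is small and $\bc_n+z$ is not.

Modulo the commutative ai-semiring axioms, one application of an identity $\bu\approx\bv$ replaces a term $\bs\varphi(\bu)+\br$ by $\bs\varphi(\bv)+\br$, where $\varphi$ is a substitution and the terms $\bs,\br$ may be absent. Suppose that $\bu\approx\bv$ holds in $\TR$ and has fewer than $n$ variables, and that $\bs\varphi(\bu)+\br$ is small. Then $\varphi(\bu)$ is small, so the words of $\bu$ have length at most two. Regard those of length two as edges. Choosing one word from each $\varphi(x)$ maps these edges to edges of the $n$-cycle, which has no closed walk of odd length less than $n$. So they form no loop or odd cycle, and $\bu$ is bipartite. By \eqref{rigid}, each word of $\bs\varphi(\bv)$ is a factor of a word of $\bs\varphi(\bu)$, and $\bs\varphi(\bv)+\br$ is small as well.

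Thus the identities of $\TR$ in fewer than $n$ variables do not imply $\bc_n\approx\bc_n+z$. Since $n$ can be arbitrarily large, there is no finite basis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The implications (i)$\Rightarrow$(ii), (ii)$\Rightarrow$(iii) and (iii)$\Rightarrow$(i) follow from Theorem~\ref{exclude}, Theorem~\ref{finite-lattice} and Proposition~\ref{nfb}, respectively. Theorem~\ref{finite-lattice} also contains the assertions about $\cK$.

By (i)$\Rightarrow$(iii), every nonfinitely based subvariety of $\cA$ contains $\V(\TR)$, which is itself nonfinitely based. Hence $\V(\TR)$ is the least nonfinitely based subvariety of $\cA$, and so it is the one and only limit subvariety of $\cA$. Finally, \eqref{P} fails in $\bN$ at $(x_1,x_2,x_3,x_4)=(1,0,0,1)$, where its two sides have the values $2$ and $1$. Theorem~\ref{exclude} gives $\V(\TR)\leq\cM\leq\cA$, and the conclusion holds for $\cM$ too.
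\end{proof}

\begin{corollary}\label{sharp}
The variety $\cK$ has no basis in three variables.
\end{corollary}
\begin{proof}
In $\TR$, the inequality \eqref{P} fails exactly when $x_1,x_2,x_3,x_4$ are evaluated along a walk in the path whose ends are not adjacent. Such a walk uses all four vertices. Each set $\TR\setminus\{a_i\}$ is a subsemiring, and it therefore belongs to $\cK$. Any three elements lie in one of these subsemirings. So $\TR$ satisfies every identity of $\cK$ in three variables, although $\TR\notin\cK$.
\end{proof}

\end{document}
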